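\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}{Example}[subsection]

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cone}{cone}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Unbounded resolutions and Gorenstein derived categories}
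\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be an injective class in a locally presentable additive category. We prove that the $\B$-relative model structure on unbounded complexes exists and is accessible if and only if $\B$-preenvelopes can be chosen by an accessible functor. The dual statement holds for projective classes. No exactness of products and no axiom beyond ZFC is required. It follows that every complex over an arbitrary ring has a Gorenstein injective resolution, and that the Gorenstein injective derived category has small Hom sets. The same is true for quasi-coherent sheaves on a quasi-compact semi-separated scheme, and for the Gorenstein projective derived category of any Artin algebra or commutative noetherian ring of finite Krull dimension. We also determine exactly when these relative derived categories are well generated.
\end{abstract}

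\maketitle

\section{Introduction}

Let $R$ be a ring, and write $\GI$ for the class of Gorenstein injective left $R$-modules. Call a complex $X$ \emph{$\GI$-acyclic} when $\Hom_R(X,G)$ is exact for each $G\in\GI$. The \emph{Gorenstein injective derived category} $D_{\GI}(R)$ is the Verdier quotient of the chain homotopy category by these complexes. It is the injective counterpart of the Gorenstein derived category of Gao and Zhang~\cite{GZ}.

The definition does not tell us how to compute the morphisms between two complexes, or even that they form a set. For the ordinary derived category both points are settled by Spaltenstein's resolutions of unbounded complexes~\cite{Spa}. So one asks whether every complex has a \emph{Gorenstein injective resolution}. This means a chain map $X\to F$ with $\GI$-acyclic cone, where $F$ is a complex of Gorenstein injectives and every chain map from a $\GI$-acyclic complex to $F$ is null-homotopic.

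The question makes sense for any injective or projective class in the sense of Eilenberg and Moore~\cite{EM}. Christensen and Hovey showed that it amounts to the existence of a \emph{relative model structure} on chain complexes~\cite[Theorem~2.2]{CH}. They constructed this structure in two cases. In the first, the projective class is pulled back from the trivial one along a right adjoint preserving countable coproducts. In the second, it is determined by small objects. Chach\'olski, Neeman, Pitsch and Scherer took up injective classes in~\cite{CNPS}. They proved that Spaltenstein's method works under a relative form of Roos's axiom AB4*-$n$, and that it can fail otherwise. For the Gorenstein classes, unbounded resolutions are available when the Gorenstein dimensions of modules are bounded~\cite{Chen}; see also~\cite{ABHV} for virtually Gorenstein algebras. To our knowledge the question has remained open for general rings, and even for general Artin algebras. The axiom of~\cite{CNPS} already fails for the Gorenstein injective modules over an algebra of dimension six (Example~\ref{ex-roos}).

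We answer the question for every ring, by way of a general existence theorem. Say that an injective class is \emph{accessible} if its preenvelopes can be given by a functor that preserves $\lambda$-filtered colimits for some $\lambda$. Accessible projective classes are defined in the same way, using precovers.

\begin{theorem*}[Theorems~\ref{thm-model} and~\ref{thm-dual}]
Let $\A$ be a locally presentable additive category. An injective or projective class in $\A$ is accessible if and only if the associated relative model structure on $\Ch(\A)$ exists and is accessible. In that case every complex has a functorial relative resolution, and the relative derived category has small Hom sets.
\end{theorem*}

In a Grothendieck category, both halves of a complete cotorsion pair cogenerated by a set are accessible. The Gorenstein injective cotorsion pair is of this kind over every ring by \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek~\cite{SS}, and on every quasi-compact semi-separated scheme by Estrada and Gillespie~\cite{EG}. So the theorem applies to it. Corollaries~\ref{cor-GI} and~\ref{cor-GP} list the consequences, together with their projective and flat analogues.

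The relative model structures are often not cofibrantly generated, and their homotopy categories need not have a set of generators. Theorem~\ref{thm-wg} says precisely when they do. For an accessible injective class $\B$, the relative derived category is well generated if and only if there is a single $\lambda$ such that all objects of $\B$ are $\lambda$-pure-injective.

The existence proof is short and uses no truncations. Its main step is Lemma~\ref{lem-key}. The trivial cofibrations are defined by testing against the whole class $\B$, but the lemma shows that they are detected by one cocontinuous functor. This allows us to apply the lifting theorem of Garner, K\k{e}dziorek and Riehl~\cite{GKR}. The strategy of building model structures from lifted factorization systems comes from~\cite{MR,HKRS,GKR}.

We do not decide the existence problem for classes that are not accessible. In particular, we treat the Gorenstein \emph{projective} modules only over the rings described in Corollary~\ref{cor-GP}.

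\subsubsection*{Notation and conventions}
Throughout, $\A$ is a locally presentable additive category. Our reference for such categories is~\cite{AR}. The arrow category $\A^{\to}$ and the category $\Ch(\A)$ of chain complexes are again locally presentable. We write $K(\A)$ for the chain homotopy category and $[X,Y]$ for its morphism groups. Differentials have degree $-1$. The complex $S^n(M)$ has the single term $M$ in degree $n$, and $D^n(M)$ is the identity of $M$ placed in degrees $n$ and $n-1$. The letter $\lambda$ always denotes a regular cardinal. A cotorsion pair $(\C,\B)$ is \emph{cogenerated by a set} if $\B=\mathcal S^\perp$ for a set $\mathcal S$, where $\perp$ refers to $\Ext^1$.

\section{Accessible classes and factorization systems}

A functor between locally presentable categories is \emph{accessible} if it preserves $\lambda$-filtered colimits for some $\lambda$. It need not be additive. Accessible functors are closed under composition, small colimits and finite limits.

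\begin{definition}
Let $\B$ be a class of objects of $\A$. A morphism $f$ is \emph{$\B$-monic} if $\Hom(f,B)$ is surjective for all $B\in\B$. A $\B$-monic morphism with codomain in $\B$ is a \emph{$\B$-preenvelope}.
\begin{enumerate}
\item $\B$ is an \emph{injective class} if it is closed under retracts and every object has a $\B$-preenvelope.
\item An injective class is \emph{accessible} if there are an accessible functor $L\colon\A\to\A$ and a natural transformation $\eta\colon 1\to L$ whose components are $\B$-preenvelopes.
\end{enumerate}
The notions of \emph{$\C$-epic} morphism, \emph{$\C$-precover} and \emph{projective class} are dual. A projective class $\C$ is \emph{accessible} if there are an accessible functor $P$ and a natural transformation $P\to 1$ whose components are $\C$-precovers.
\end{definition}

An injective class $\B$ consists exactly of the objects that are injective with respect to all $\B$-monic morphisms. Indeed, such an object is a retract of its preenvelope.

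\begin{proposition}\label{prop-examples}
\leavevmode
\begin{enumerate}
\item Let $I$ be a set of morphisms of $\A$. The objects injective with respect to $I$ form an accessible injective class.
\item Let $(\C,\B)$ be a cotorsion pair cogenerated by a set in a Grothendieck category $\G$. Then $\B$ is an accessible injective class. If the pair is complete, then $\C$ is an accessible projective class.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $\lambda$ so that the domains and codomains of the morphisms in $I$ are $\lambda$-presentable. The small object argument, run for $\lambda$ steps, factors each morphism functorially as a relative $I$-cell complex followed by a morphism with the right lifting property for $I$. One step, applied to $f$, is a pushout of a coproduct indexed by the sets $\Hom_{\A^\to}(i,f)$ with $i\in I$. These sets commute with $\lambda$-filtered colimits in $f$. Hence so does each step, and so does the whole factorization. Factoring $M\to0$ gives $\eta_M\colon M\to LM$.

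(2) Write $\B=\mathcal S^\perp$. We use generating monomorphisms, as in~\cite{SaS}. Choose $\lambda$ so that $\G$ is locally $\lambda$-presentable and the objects of $\mathcal S$ are $\lambda$-presentable. Let $I$ be a representative set of the monomorphisms whose cokernel is in $\mathcal S$ and whose codomain is a quotient of a $\lambda$-presentable object. Every object of $\B$ is $I$-injective.

Conversely, let $B$ be $I$-injective, and let $0\to B\to E\to S\to0$ be exact with $S\in\mathcal S$. The object $E$ is a $\lambda$-directed union of quotients of $\lambda$-presentable objects. One of them, say $N$, maps onto $S$. Then $E$ is the pushout of $B\leftarrow B\cap N\to N$, and an extension of $B\cap N\to B$ to $N$ splits the sequence. So $B\in\B$, and (1) applies.

If the pair is complete, then $\C$ contains a generator $U$. Add $0\to U$ to $I$ and factor $0\to M$ as $0\to PM\to M$. The object $PM$ is filtered by objects of $\C$, so it lies in $\C$ by Eklof's lemma. The morphism $PM\to M$ is epic with $I$-injective kernel. Hence it is a $\C$-precover.
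\end{proof}

A \emph{weak factorization system} is a pair $(\mathcal L,\mathcal R)$ of classes of morphisms, both closed under retracts, such that $\mathcal L$ has the left lifting property for $\mathcal R$ and every morphism factors as $ri$ with $i\in\mathcal L$ and $r\in\mathcal R$. On a locally presentable category it is \emph{accessible} if the factorization can be given by an accessible functor. A model structure is \emph{accessible} if its two weak factorization systems are. We will use the following result.

\begin{theorem}[{\cite[Theorem~2.6]{GKR}}]\label{thm-GKR}
Let $V\colon\mathcal K\to\mathcal M$ be a functor between locally presentable categories, and let $(\mathcal L,\mathcal R)$ be an accessible weak factorization system on $\mathcal M$.
\begin{enumerate}
\item If $V$ is a left adjoint, then $V^{-1}(\mathcal L)$ is the left class of an accessible weak factorization system on $\mathcal K$.
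\item If $V$ is a right adjoint, then $V^{-1}(\mathcal R)$ is the right class of an accessible weak factorization system on $\mathcal K$.
\end{enumerate}
\end{theorem}

The system that we will lift is one of the usual Reedy systems on $\A^\to$. Call a morphism $(M_0\to M_1)\to(N_0\to N_1)$ of $\A^\to$ \emph{Reedy $\B$-monic} if both
\[
M_0\to N_0\qquad\text{and}\qquad M_1\amalg_{M_0}N_0\to N_1
\]
are $\B$-monic.

\begin{lemma}\label{lem-reedy}
If $\B$ is an accessible injective class, then the Reedy $\B$-monic morphisms are the left class of an accessible weak factorization system on $\A^\to$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the class of split epimorphisms in $\A$ with kernel in $\B$. It has the right lifting property for $\B$-monic morphisms. Any $f\colon M\to N$ factors as
\[
M\xrightarrow{(\eta_M,f)}LM\oplus N\longrightarrow N,
\]
a $\B$-monic morphism followed by one in $\mathcal R$. This factorization is accessible.

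As right class on $\A^\to$ take the morphisms with both components in $\mathcal R$. Both classes are closed under retracts. A lifting problem is solved by lifting first against $M_0\to N_0$ and then against $M_1\amalg_{M_0}N_0\to N_1$. To factor a morphism, use the factorization above first to obtain $M_0\to E_0\to N_0$ and then to obtain $M_1\amalg_{M_0}E_0\to E_1\to N_1$. The result is built from accessible functors by composition and pushout, so it is accessible.
\end{proof}

\section{$\B$-acyclic complexes and the relative model structure}

In this section $\B$ is an injective class in $\A$.

\begin{definition}
A complex $X$ is \emph{$\B$-acyclic} if $\Hom(X,B)$ is exact for all $B\in\B$. A chain map $f$ is a \emph{$\B$-equivalence} if $\Hom(f,B)$ is a quasi-isomorphism for all $B\in\B$, or equivalently if $\cone(f)$ is $\B$-acyclic. We write $D_\B(\A)$ for the Verdier quotient of $K(\A)$ by the $\B$-acyclic complexes.

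The \emph{$\B$-relative model structure} on $\Ch(\A)$, when it exists, has the $\B$-equivalences as weak equivalences and the degreewise $\B$-monic chain maps as cofibrations.
\end{definition}

\begin{notation}
For a complex $X$ put $C_nX=\Coker(d_{n+1})$. The differential $d_n$ factors as
\[
X_n\xrightarrow{\ \pi_n\ }C_nX\xrightarrow{\ \bar d_n\ }X_{n-1}.
\]
Define $V\colon\Ch(\A)\to(\A^\to)^{\Z}$ by $VX=(\bar d_n)_{n\in\Z}$.
\end{notation}

The cocycles in $\Hom(X_n,B)$ are the elements of $\Hom(C_nX,B)$. So $X$ is $\B$-acyclic if and only if every $\bar d_n$ is $\B$-monic. The next lemma is the version of this remark for chain maps.

\begin{lemma}\label{lem-key}
A chain map $f\colon X\to Y$ is a degreewise $\B$-monic $\B$-equivalence if and only if every component of $Vf$ is Reedy $\B$-monic.
\end{lemma}

\begin{proof}
Fix $B\in\B$, and let $p\colon E\to E'$ be the map of cochain complexes $\Hom(f,B)$. Apply $\Hom(-,B)$ to $C_nX\to C_nY$ and to $X_{n-1}\amalg_{C_nX}C_nY\to Y_{n-1}$. We obtain
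\[
\alpha_n\colon Z^nE\to Z^nE'
\qquad\text{and}\qquad
\beta_n\colon E^{n-1}\to E'^{\,n-1}\times_{Z^nE'}Z^nE .
\]
We must show that $p$ is a surjective quasi-isomorphism if and only if all $\alpha_n$ and $\beta_n$ are surjective.

Suppose they are. Then $H^n(p)$ is surjective because of $\alpha_n$, and injective because of $\beta_n$. Given $e'\in E'^{\,n-1}$, lift $de'$ to some $z\in Z^nE$. A preimage of $(e',z)$ under $\beta_n$ maps to $e'$. So $p$ is surjective.

Conversely, suppose $p$ is surjective with exact kernel $N$. Lift $z'\in Z^nE'$ to $e\in E^n$. Then $de$ is a cocycle of $N$, so $de=dm$ with $m\in N^n$, and $\alpha_n(e-m)=z'$. Given $(e',z)$ in the codomain of $\beta_n$, lift $e'$ to $e\in E^{n-1}$. Then $z-de=dm$ with $m\in N^{n-1}$, and $\beta_n(e+m)=(e',z)$.
\end{proof}

\begin{theorem}\label{thm-model}
Let $\B$ be an injective class in a locally presentable additive category $\A$. The $\B$-relative model structure exists and is accessible if and only if $\B$ is accessible. In this case the following hold.
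\begin{enumerate}
\item A complex $F$ is fibrant if and only if all $F_n\in\B$ and $[X,F]=0$ for every $\B$-acyclic $X$.
\item There are an accessible functor $\mathbf R$ and a natural $\B$-equivalence $Y\to\mathbf RY$ with $\mathbf RY$ fibrant.
\item The homotopy category is $D_\B(\A)$. It is equivalent to the full subcategory of fibrant complexes in $K(\A)$, and
\[
\Hom_{D_\B(\A)}(X,Y)\cong[X,\mathbf RY].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mathsf{Cof}$ for the degreewise $\B$-monic maps and $\mathsf{W}$ for the $\B$-equivalences. Both classes are closed under retracts, and $\mathsf W$ has the two-out-of-three property.

Assume $\B$ is accessible. Lemma~\ref{lem-reedy}, applied in each component, gives an accessible weak factorization system on $(\A^\to)^\Z$. The functor $V$ preserves colimits, so it is a left adjoint. By Theorem~\ref{thm-GKR}(1) and Lemma~\ref{lem-key}, there is an accessible weak factorization system $(\mathsf{Cof}\cap\mathsf W,\mathsf{Fib})$ on $\Ch(\A)$.

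For the second system, put $TX=\prod_nD^{n+1}(LX_n)$. Chain maps $Y\to D^{n+1}(B)$ correspond to morphisms $Y_n\to B$. Therefore $TX$ is injective with respect to $\mathsf{Cof}$, and the morphisms $\eta_{X_n}$ define a map $X\to TX$ in $\mathsf{Cof}$. So any chain map $X\to Y$ has an accessible functorial factorization
\[
X\xrightarrow{\ i\ }TX\oplus Y\xrightarrow{\ q\ }Y,
\]
where $i\in\mathsf{Cof}$ and $q$ belongs to the class $\mathsf T$ of maps with the right lifting property for $\mathsf{Cof}$. Thus $(\mathsf{Cof},\mathsf T)$ is an accessible weak factorization system.

It remains to see that $\mathsf T=\mathsf{Fib}\cap\mathsf W$. Since $TX$ is contractible, $q\in\mathsf W$. A map $f=qi$ in $\mathsf T$ lifts against $i$, so it is a retract of $q$. Hence $\mathsf T\subseteq\mathsf{Fib}\cap\mathsf W$. If instead $f=qi$ lies in $\mathsf{Fib}\cap\mathsf W$, then $i\in\mathsf{Cof}\cap\mathsf W$. Again $f$ is a retract of $q$, so $f\in\mathsf T$. This establishes the model structure, and factoring $Y\to0$ gives (2).

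(1) Let $F$ be fibrant. If $m$ is $\B$-monic, then $D^n(m)$ is a trivial cofibration. As $\Hom(D^n(M),F)=\Hom(M,F_n)$, it follows that $F_n\in\B$. If $X$ is $\B$-acyclic, then $X\to\cone(1_X)$ is a trivial cofibration. So every chain map $X\to F$ factors through a contractible complex.

Conversely, let $F$ satisfy the two conditions. The trivial cofibration $F\to\mathbf RF$ splits in each degree, because $F_n\in\B$. Its cokernel $X$ is therefore $\B$-acyclic. The class of the degreewise split extension lies in $[\Sigma^{-1}X,F]=0$. So $F$ is a retract of $\mathbf RF$.

(3) Inverting the chain homotopy equivalences in $\Ch(\A)$ gives $K(\A)$, and so inverting $\mathsf W$ gives $D_\B(\A)$. A fibrant complex $F$ is right orthogonal in $K(\A)$ to the $\B$-acyclic complexes. Hence $[X,F]\to\Hom_{D_\B(\A)}(X,F)$ is bijective for all $X$. Now use (2).

Finally, assume that the model structure exists and is accessible, and let $Y\to\mathbf RY$ be an accessible fibrant replacement by a trivial cofibration. The argument for (1) shows that the terms of $\mathbf RY$ lie in $\B$. So $M\to(\mathbf RS^0(M))_0$ is a $\B$-preenvelope given by an accessible functor.
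\end{proof}

Now let $\C$ be a projective class. A complex $X$ is \emph{$\C$-acyclic} if $\Hom(C,X)$ is exact for all $C\in\C$. We write $D^{\C}(\A)$ for the quotient of $K(\A)$ by these complexes. In the \emph{$\C$-relative model structure}, the weak equivalences are the maps with $\C$-acyclic cone and the fibrations are the degreewise $\C$-epic maps.

\begin{theorem}\label{thm-dual}
Let $\C$ be a projective class in $\A$. The $\C$-relative model structure exists and is accessible if and only if $\C$ is accessible. In this case a complex $E$ is cofibrant if and only if all $E_n\in\C$ and $[E,X]=0$ for every $\C$-acyclic $X$. There is an accessible cofibrant replacement $\mathbf QX\to X$, and
\[
\Hom_{D^\C(\A)}(X,Y)\cong[\mathbf QX,Y].
\]
\end{theorem}

\begin{proof}
Local presentability is not self-dual, but it entered the preceding arguments in only two ways.

First, it was used to see that the explicit factorizations are accessible. Their duals are built from $P$ by finite sums and pullbacks in each degree, so they are accessible too.

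Second, it was used in applying Theorem~\ref{thm-GKR}(1). The dual of $V$ is the functor $X\mapsto(X_{n+1}\to Z_nX)_{n\in\Z}$. It is accessible and preserves limits, so it is a right adjoint~\cite[Theorem~1.66]{AR}. We may therefore apply Theorem~\ref{thm-GKR}(2) instead. All other steps dualize word for word.
\end{proof}

\section{Generators for relative derived categories}

Let $\mathcal T$ be a triangulated category with coproducts. By Krause's characterization~\cite{Kra}, $\mathcal T$ is \emph{well generated} if and only if there are a cardinal $\lambda$ and a set $\mathcal S$ of objects with the following properties.
\begin{itemize}
\item[(G1)] If $\Hom(S,X)=0$ for all $S\in\mathcal S$, then $X=0$.
\item[(G2)] If morphisms $X_i\to Y_i$ induce surjections under $\Hom(S,-)$ for all $S\in\mathcal S$, then so does $\coprod X_i\to\coprod Y_i$.
\item[(G3)] Every morphism from an object of $\mathcal S$ to a coproduct factors through a subcoproduct with fewer than $\lambda$ terms.
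\end{itemize}
A set satisfying (G1) is a \emph{generating set}.

When $\A$ is locally $\lambda$-presentable, its \emph{$\lambda$-pure} monomorphisms are the $\lambda$-filtered colimits, in $\A^\to$, of split monomorphisms~\cite[Proposition~2.30]{AR}. An object injective with respect to all of them is \emph{$\lambda$-pure-injective}. This property persists when $\lambda$ is increased.

\begin{theorem}\label{thm-wg}
For an accessible injective class $\B$ in $\A$, the following are equivalent.
\begin{enumerate}
\item $D_\B(\A)$ is well generated.
\item $D_\B(\A)$ has a generating set.
\item For some $\lambda$, every object of $\B$ is $\lambda$-pure-injective.
\end{enumerate}
\end{theorem}

We prove this after a lemma. Call $\lambda$ \emph{large} if $\A$ and $\Ch(\A)$ are locally $\lambda$-presentable and $\mathbf R$ preserves $\lambda$-filtered colimits. All regular cardinals beyond some bound are large.

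\begin{lemma}\label{lem-hS}
If $S$ is a $\lambda$-presentable complex, then $[S,-]$ preserves $\lambda$-filtered colimits formed in $\Ch(\A)$. If $\lambda$ is large, so does $h_S=\Hom_{D_\B(\A)}(S,-)$.
\end{lemma}

\begin{proof}
The functor $X\mapsto\cone(1_X)$ has the right adjoint $Y\mapsto\Sigma^{-1}\cone(1_Y)$, which preserves colimits. So $\cone(1_S)$ is $\lambda$-presentable. The first claim follows because $[S,-]$ is the cokernel of $\Hom(\cone(1_S),-)\to\Hom(S,-)$. The second follows from $h_S=[S,\mathbf R(-)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wg}]
The $\B$-acyclic complexes are closed under coproducts. So $D_\B(\A)$ has coproducts, and they are computed in $\Ch(\A)$. Clearly (1) implies (2).

(2) $\implies$ (3). Take a large $\lambda$ such that every complex $S$ in the generating set is $\lambda$-presentable. Let $m\colon M\to N$ be a $\lambda$-pure monomorphism. The three-term complex
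\[
X=(M\to N\to\Coker m)
\]
is a $\lambda$-filtered colimit of contractible complexes. By Lemma~\ref{lem-hS}, $h_S(X)=0$ for all the generators $S$. So $X$ is $\B$-acyclic, and $m$ is $\B$-monic.

(3) $\implies$ (1). We may assume that $\lambda$ is large. Let $\mathcal S$ be a representative set of $\lambda$-presentable complexes. Each complex $Y$ is the colimit of its canonical diagram, indexed by the $\lambda$-filtered category $\mathcal S/Y$.

For (G1), let $F$ be fibrant with $[S,F]=0$ for all $S\in\mathcal S$. Every map $S\to F$ factors through $\cone(1_S)$. So the contractible complexes are cofinal in $\mathcal S/F$, and $F$ is a $\lambda$-filtered colimit of them. In a complex with a contraction $s$, the morphism $\bar d_n$ has the retraction $\pi_ns$. Hence $\bar d_n\colon C_nF\to F_{n-1}$ is a $\lambda$-pure monomorphism. By (3) it is $\B$-monic, so $F$ is zero in $D_\B(\A)$.

A coproduct $\bigoplus_{i\in I}Y_i$ is the $\lambda$-filtered colimit of its subcoproducts over the sets $J\subseteq I$ with $|J|<\lambda$. So Lemma~\ref{lem-hS} gives (G3). In turn, $\bigoplus_{i\in J}Y_i$ is the colimit of the complexes $\bigoplus_{i\in J}S_i$ over the $\lambda$-filtered category $\prod_{i\in J}\mathcal S/Y_i$. By the lemma again, each morphism $S\to\bigoplus Y_i$ in $D_\B(\A)$ factors through a coproduct of morphisms $S_i\to Y_i$ with $S_i\in\mathcal S$. In the situation of (G2), each of these lifts to $X_i$. This proves (G2).
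\end{proof}

For projective classes the criterion takes the following form. Here $\Add(C)$ denotes the retracts of coproducts of copies of $C$.

\begin{proposition}\label{prop-wg-dual}
Let $\C$ be an accessible projective class. Then $D^\C(\A)$ is well generated if and only if it has a generating set, if and only if $\C=\Add(C)$ for some object $C$.
\end{proposition}

\begin{proof}
Identify $D^\C(\A)$ with the subcategory of cofibrant complexes in $K(\A)$. This subcategory is closed under coproducts.

Suppose there is a generating set. Choose $\lambda$ so that its members are $\lambda$-presentable, $\A$ is locally $\lambda$-presentable, and the precover functor $P$ preserves $\lambda$-filtered colimits. Write $M\in\C$ as a $\lambda$-directed colimit of $\lambda$-presentable objects $M_i$. The morphism $p\colon\bigoplus_iPM_i\to PM$ is the $\lambda$-directed colimit of the split epimorphisms $\bigoplus_{i\le j}PM_i\to PM_j$. So the complex
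\[
\Ker p\to\bigoplus\nolimits_iPM_i\to PM
\]
is a $\lambda$-directed colimit of contractible complexes. By Lemma~\ref{lem-hS} it receives no nonzero morphism from a generator, so it is $\C$-acyclic. Thus $p$ splits, as does $PM\to M$. Hence $\C=\Add(C)$, where $C$ is the coproduct of the objects $PN$ over a representative set of $\lambda$-presentable objects $N$.

Suppose $\C=\Add(C)$. By~\cite[Theorem~2.19]{AR} there are arbitrarily large $\lambda$ for which $\mathbf Q$ preserves both $\lambda$-filtered colimits and $\lambda$-presentable objects. Choose one such that $\Ch(\A)$ is locally $\lambda$-presentable and each $S^n(C)$ is $\lambda$-presentable. Let $\mathcal S$ consist of the complexes $\mathbf QS$ with $S$ $\lambda$-presentable. Condition (G1) holds because $S^n(C)$ is cofibrant and $[S^n(C),X]=H_n\Hom(C,X)$. Conditions (G2) and (G3) follow as in the preceding proof, since $\bigoplus_{i\in J}\mathbf QY_i$ is the $\lambda$-filtered colimit of the complexes $\bigoplus_{i\in J}\mathbf QS_i$.
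\end{proof}

\section{Existence of Gorenstein derived categories}

Let $(\C,\B)$ be a cotorsion pair in a Grothendieck category $\G$. Following Gillespie~\cite{Gil}, let $\widetilde\C$ and $\widetilde\B$ denote the classes of exact complexes with all cycles in $\C$ and in $\B$, respectively. A \emph{dg-$\B$ complex} is a complex $F$ of objects of $\B$ with $[X,F]=0$ for all $X\in\widetilde\C$. A \emph{dg-$\C$ complex} is a complex $E$ of objects of $\C$ with $[E,X]=0$ for all $X\in\widetilde\B$.

There are in general many more $\B$-acyclic complexes than those in $\widetilde\C$. Even so, the two classes determine the same fibrant objects.

\begin{proposition}\label{prop-dg}
Let $(\C,\B)$ be a complete cotorsion pair in $\G$ cogenerated by a set. Then the $\B$-relative and $\C$-relative model structures exist. The fibrant objects of the first are the dg-$\B$ complexes, and the cofibrant objects of the second are the dg-$\C$ complexes.
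\end{proposition}

\begin{proof}
Existence follows from Proposition~\ref{prop-examples} and Theorems~\ref{thm-model} and~\ref{thm-dual}. We identify the fibrant objects; the other argument is dual. Complexes in $\widetilde\C$ are $\B$-acyclic, so fibrant complexes are dg-$\B$.

Let $F$ be dg-$\B$ and let $X$ be $\B$-acyclic. Choose exact sequences
\[
0\to C_nX\xrightarrow{\ j_n\ }B_n\to N_n\to0
\]
with $B_n\in\B$ and $N_n\in\C$. Choose $u_n\colon X_{n-1}\to B_n$ with $u_n\bar d_n=j_n$. In particular $\bar d_n$ is monic, so the sequences
\[
0\to C_{n+1}X\to X_n\to C_nX\to0
\]
are exact. Let $Y$ be the contractible complex with $Y_n=B_n\oplus B_{n+1}$ and $d(b,b')=(0,b)$. The morphisms $(j_n\pi_n,u_{n+1})$ form a chain map $X\to Y$. By the snake lemma it is monic, and $Y/X$ is spliced from exact sequences
\[
0\to N_{n+1}\to(Y/X)_n\to N_n\to0.
\]
So $Y/X$ lies in $\widetilde\C$ and has its terms in $\C$. Every extension of $Y/X$ by $F$ therefore splits degreewise, and
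\[
\Ext^1_{\Ch(\G)}(Y/X,F)=[\Sigma^{-1}(Y/X),F]=0.
\]
Thus every chain map $X\to F$ extends to $Y$ and is null-homotopic. By Theorem~\ref{thm-model}(1), $F$ is fibrant.
\end{proof}

\begin{remark}
The argument just given uses only the completeness of $(\C,\B)$. So whenever Gillespie's induced cotorsion pairs on $\Ch(\G)$ are known to be complete, it provides a second construction of relative resolutions.
\end{remark}

Recall that an object is \emph{Gorenstein injective} if it is a cycle of an exact complex of injectives that stays exact under $\Hom(J,-)$ for every injective $J$. Letting $J$ range over the FP-injective modules defines the \emph{Ding injective} modules. We can now answer the question from the introduction.

\begin{corollary}\label{cor-GI}
Let $\G$ be the category of modules over a ring, or of quasi-coherent sheaves on a quasi-compact semi-separated scheme. Then every complex over $\G$ has a functorial Gorenstein injective resolution. The category $D_{\GI}(\G)$ is the homotopy category of an accessible model structure. It has small Hom sets and is equivalent to the chain homotopy category of dg-$\GI$ complexes. Over a ring, the same holds for the Ding injective modules.
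\end{corollary}

\begin{proof}
Each of these classes is the right half of a complete cotorsion pair cogenerated by a set. For Gorenstein injective modules this is~\cite[Theorem~5.6]{SS}. For sheaves and for Ding injective modules see~\cite[Theorem~5.5 and Examples~7.1.1 and~7.2.1]{EG}. Apply Proposition~\ref{prop-dg} and Theorem~\ref{thm-model}.
\end{proof}

Gorenstein projective modules are defined dually to Gorenstein injective ones. A module is \emph{Gorenstein flat} if it is a cycle of an exact complex of flat modules that stays exact under $J\otimes_R-$ for every injective right module $J$. It is a \emph{PGF module} if this complex can be taken to consist of projectives.

\begin{corollary}\label{cor-GP}
Let $\C$ be one of the following classes of left $R$-modules.
\begin{enumerate}
\item The Gorenstein flat modules, or the PGF modules, over any ring.
\item The Gorenstein projective modules over a right coherent ring whose flat left modules have finite projective dimension.
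\end{enumerate}
Then the $\C$-relative model structure exists. The category $D^\C(R)$ has small Hom sets and is equivalent to the chain homotopy category of dg-$\C$ complexes. It is well generated if and only if $\C=\Add(C)$ for a module $C$.
\end{corollary}

\begin{proof}
The classes in (1) are left halves of complete cotorsion pairs cogenerated by sets~\cite[Theorem~4.9 and Corollary~4.12]{SS}. So Propositions~\ref{prop-dg} and~\ref{prop-wg-dual} apply.

In case (2) the Gorenstein projective modules are the PGF modules. One inclusion holds over every ring~\cite[Theorem~4.4]{SS}. The other is Holm's argument~\cite[Proposition~3.4]{Holm}. The character module $J^+$ of an injective right module is flat, so it has finite projective dimension. Hence $(J\otimes_RE)^+=\Hom_R(E,J^+)$ is exact for each totally acyclic complex $E$ of projectives.
\end{proof}

Case (2) includes all Artin algebras, and by~\cite{RG} all commutative noetherian rings of finite Krull dimension. There $D^\C(R)$ is the unbounded Gorenstein derived category of~\cite{GZ}. The reduction to PGF modules is not available in general, since Gorenstein projective modules need not be Gorenstein flat~\cite{Zha}.

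\section{Examples and applications}

\subsection{Failure of the relative Roos axiom}
The axiom AB4*-$\B$-$n$ of~\cite{CNPS} asks that a countable product of $\B$-coresolutions of objects be $\Hom(-,\B)$-exact in degrees below $-n$. The next example shows that Corollary~\ref{cor-GI} is not a consequence of the results that assume it.

\begin{example}\label{ex-roos}
Let $k$ be a field of characteristic $2$, and put
\[
A=k[x,y]/(x,y)^2,\qquad R=A[\varepsilon]/(\varepsilon^2).
\]
We show that the axiom fails for $\GI$ over $R$, for every $n$. Put $\W={}^\perp\GI$. This class contains the injectives and is thick~\cite[Lemma~5.2]{EG}.

\emph{Step 1: an $R$-module is Gorenstein injective if and only if it is injective over $A$.} The injective $R$-modules are the modules $R\otimes_AJ\cong\Hom_A(R,J)$ with $J$ injective over $A$. For any $R$-module $G$ there is an $A$-split exact sequence
\[
0\to G\to\Hom_A(R,G)\to G\to0,
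\]
whose last map is $\varphi\mapsto\varepsilon\varphi(1)+\varphi(\varepsilon)$. If $G$ is injective over $A$, then splicing copies of this sequence shows that $G\in\GI$. It also identifies $\Ext^1_R(W,G)$ with the homology of $\Hom_A(W,G)$ under $f\mapsto\varepsilon f+f\varepsilon$.

Conversely, any $G\in\GI$ is Gorenstein injective over $A$, by adjunction. So it is the direct sum of an injective $A$-module and a module $E(N)/N$, where $E(N)$ is an injective envelope. The latter summand is a direct sum of copies of $k$, since the radical of $A$ has square zero. It must vanish, because $E(k)$ is not free and so $\Ext^1_A(E(k),k)\neq0$.

\emph{Step 2: $\W$ is not closed under countable products.} Let $P\to k$ be the minimal free resolution over $A$. For $j\ge1$ consider the exact complex
\[
0\to C_jP\to P_{j-1}\to\cdots\to P_0\to k\to0.
\]
Let $W_j$ be the direct sum of its terms, with $\varepsilon$ acting as the differential. Then $W_j$ is a finite extension of modules of the form $R\otimes_AM$. So $W_j\in\W$ by Step~1. Put $W=\prod_jW_j$.

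Let $D=\bigoplus_i\Hom_A(P_i,A)$, with $\varepsilon$ again acting as the differential, and let $G=\Hom_k(D,k)$. By Step~1, $G\in\GI$, and $\Ext^1_R(W,G)$ is the $k$-dual of the homology of
\[
D\otimes_AW=\bigoplus\nolimits_i\Hom_A(P_i,W),\qquad(\partial h)_i=\varepsilon h_i+h_{i-1}d_i .
\]
The augmentations $P_0\to k\subseteq W_j$ define a cycle $z\in\Hom_A(P_0,W)$. Suppose $z=\partial h$, and choose $N$ with $h_N=0$. Fix $j>N$, and for $i\le N$ let $g_i$ be the component of $h_i$ with values in $P_i\subseteq W_j$. Then $g_0,\dots,g_N$ lift the identity of $k$. By minimality they are isomorphisms. But $g_N=0$ and $P_N\ne0$. So $z$ is not a boundary, and $W\notin\W$.

\emph{Step 3.} An injective coresolution $I_j$ of $W_j$ has its cycles in $\W$, so it is a $\GI$-coresolution. The product $X=\prod_jI_j$ is an injective coresolution of $W$. Suppose it is $\Hom(-,\GI)$-exact in some degree $m<0$. Then the monomorphism $C_mX\to X_{m-1}$ is $\GI$-monic, so its cokernel lies in $\W$. Thickness now gives $W\in\W$, contrary to Step~2.
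\end{example}

\subsection{Definable classes}
A class of modules is \emph{definable} if it consists of the modules injective with respect to a set of maps between finitely presented modules. Such a class is closed under direct sums, products and pure submodules. Tilting classes are examples, as are the flat left modules over a right coherent ring.

\begin{corollary}\label{cor-definable}
For a definable class $\B$ of $R$-modules, the $\B$-relative model structure exists. The category $D_\B(R)$ is well generated if and only if all modules in $\B$ are pure-injective.
\end{corollary}

\begin{proof}
In view of Proposition~\ref{prop-examples} and Theorems~\ref{thm-model} and~\ref{thm-wg}, we need only show that if all modules in $\B$ are $\lambda$-pure-injective, then they are pure-injective.

Let $\kappa=\lambda+|R|$. Each $B\in\B$ is the $\lambda$-directed union of its pure submodules $B_i$ of cardinality at most $\kappa$. The kernel of $\bigoplus B_i\to B$ is a $\lambda$-pure submodule. So it lies in $\B$ and splits off. By~\cite[Theorem~26.1]{AF}, the summand $B$ is itself a direct sum of modules of cardinality at most $\kappa$. This applies to every power of $B$. A module whose powers are all direct sums of modules of bounded cardinality is $\Sigma$-pure-injective~\cite{GJ}.
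\end{proof}

\begin{example}
Taking $\B$ to be the class of all modules, we recover \v{S}\v{t}ov\'i\v{c}ek's theorem that $K(R)$ is well generated only for pure semisimple rings~\cite{Sto}. Over $R=k[x,y]/(x^2,y^2)$ every module is Gorenstein injective, and $R$ is not pure semisimple. So $D_{\GI}(R)$ has no generating set. The homotopy category of a pointed cofibrantly generated model category always has one~\cite[Theorem~7.3.1]{Hov}. Thus ``accessible'' cannot be improved to ``cofibrantly generated'' in Corollary~\ref{cor-GI}.
\end{example}

\subsection{Classes defined by an adjunction}

\begin{example}
Let $F\colon\A'\rightleftarrows\A\colon U$ be an adjunction between locally presentable additive categories, with $F$ the left adjoint. Both functors are accessible~\cite[Theorem~1.66]{AR}. The retracts of objects $FM$ form a projective class with precovers $FU\to1$. The retracts of objects $UM$ form an injective class with preenvelopes $1\to UF$. So both relative model structures exist. For locally presentable categories, this removes the hypothesis in~\cite[Theorem~2.2]{CH} that $U$ preserve countable coproducts.
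\end{example}

\end{document}
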